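\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{claim}[subsection]{Claim}
\newtheorem{corr}[subsection]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bE}{\mathbb E}
\newcommand{\gC}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\bM}{\mathbf M}
\newcommand{\fd}{\mathfrak d}

\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\BK}{BK}
\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\To}{T}
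\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\Hr}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}
\pagestyle{plain}

\title{On the cohomology ring of the classifying space of a Kac-Moody group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K$ be a Kac-Moody group of any rank, and let $q\geq 7$ be any prime. We show that the $q$-adic and mod $q$ cohomology rings of $\BK$ are the higher limits of the invariant rings of the finite standard parabolic subgroups of the Weyl group. Thus the Bousfield--Kan spectral sequence for $\BK$ collapses, with neither additive nor multiplicative extensions, and every Weyl invariant is a characteristic class. The additive statements also hold for $q=5$ if the Dynkin diagram does not contain $E_8$. The proof combines an unstable Adams operation with a deformation argument, whose obstructions are removed by Demazure operators.
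\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\medskip
\noindent
By work of Borel \cite{B}, the cohomology of the classifying space of a simply connected compact Lie group is the ring of Weyl invariants once the primes $2$, $3$ and $5$ are inverted, whatever the rank of the group. One would like a theorem of the same scope for a Kac-Moody group $\K$. Kitchloo showed that $\BK$ is a homotopy colimit of the classifying spaces of its compact Levi subgroups \cite{Ki,BrK}, and the resulting Bousfield--Kan spectral sequence \cite{BK} proposes an answer. Away from the torsion primes, its $E_2$-term consists of higher limits of rings of invariants, and so depends only on the action of the Weyl group on a lattice. The problem is to decide whether there are differentials or extensions.

\medskip
\noindent
Using the unstable Adams operations of Foley \cite{F}, Kitchloo \cite{Ki2} proved that the first possible differential at a non-torsion prime $q$ is $d_{2q-1}$. He deduced that the spectral sequence collapses and splits additively if $2q\geq n+1$, where $n$ is the number of nodes of the Dynkin diagram. He has recently shown \cite{Ki3} that the bound for collapse does not grow when a tail is attached to a suitable fixed diagram, which gives collapse for the family $E_n$ at $q\geq 7$. There are also computations in rank two \cite{ABKS}, in rank three \cite{RZ}, and of the rational cohomology groups \cite{ZGR}. At a fixed prime, these collapse theorems apply only when the spectral sequence has too few columns to support $d_{2q-1}$, and they do not determine the products.

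\medskip
\noindent
In this article we remove the dependence on the rank, and we determine the products. For every Kac-Moody group and every prime $q\geq 7$, the $E_2$-term is the cohomology ring. This is deduced from a formality theorem for the diagram of chains on the classifying spaces of the Levi subgroups.

\medskip
\noindent
The results are stated in Section \ref{back}. In Section \ref{operad} we encode the diagram as an algebra over an operad, in such a way that only connected subdiagrams will carry obstructions. In Section \ref{adams} an unstable Adams operation exhibits this algebra as a deformation of its homology, with obstructions only on large subdiagrams. These obstructions are compatible with the cup product, and in Section \ref{def} we express this by a Hochschild complex. Large connected diagrams of finite type are classical, and for them we construct in Section \ref{contr} a contraction of the Hochschild complex that commutes with adding a node. The proofs are completed in Section \ref{BKSS}.

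\medskip
\noindent
Several of the tools are borrowed. The Galois construction of Adams operations is due to Sullivan \cite{Su}, and its use to grade chains by weights modulo $q-1$ follows Cirici and Horel \cite{CH}. For exterior algebra models of torus actions see Franz \cite{Fr}. The treatment of formality as the triviality of a deformation follows Kaledin \cite{Ka}, and our double complex is a relative of that of Gerstenhaber and Schack \cite{GS}.

\section{Background and Statement of results} \label{back}

\medskip
\noindent
Let $A=(a_{i,j})_{i,j\in I}$ be a generalized Cartan matrix, which need not be symmetrizable. Let $\K(A)$ be the unitary form of the associated Kac-Moody group \cite{Ku}, with maximal torus $\To$, simple roots $\alpha_i$, simple coroots $\alpha_i^\vee$, and Weyl group $\W$ generated by the reflections $r_i$. All we need to know about $\To$ is that the simple coroots are part of a basis $\{\alpha_v^\vee\}_{v\in\hat I}$ of its cocharacter lattice, where $I\subseteq \hat I$. This holds for the group considered in \cite{Ki2}, and also for its derived group. We write $a_{v,i}=\alpha_i(\alpha_v^\vee)$ for all $v\in \hat I$ and $i\in I$.

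\medskip
\noindent
A subset $J\subseteq I$ is identified with the full subdiagram that it spans in the Dynkin diagram. It is called spherical if the group $\W_J=\langle r_j : j\in J\rangle$ is finite, and it then determines a compact Levi subgroup $\K_J(A)$ containing $\To$. Let $\gC(A)$ be the poset of spherical subsets. The decomposition of \cite{Ki,BrK} and its spectral sequence are
\[ \BK(A)\simeq \hocolim_{J\in\gC(A)} \BK_J(A), \]
\[ E_2^{i,j}={\lim}^i \Hr^j(\BK_J(A);\Bbbk)\Rightarrow \Hr^{i+j}(\BK(A);\Bbbk). \]

\begin{defn}
A prime $q$ is admissible for $A$ if $q\geq 7$, or if $q=5$ and no subset of $I$ has type $E_8$.
\end{defn}

\noindent
By \cite{B}, this says exactly that $q\geq 5$ and that $\Hr^\ast(\BK_J(A);\Z)$ has no $q$-torsion for $J\in\gC(A)$. Let $\Z_q$ denote the $q$-adic integers. Our main theorem is the following.

\begin{thm} \label{T1}
Let $A$ be any generalized Cartan matrix and let $q$ be admissible. Then the diagram $J\mapsto C_\ast(\BK_J(A);\Z_q)$ on $\gC(A)$ is formal: it is connected to the diagram $J\mapsto \Hr_\ast(\BK_J(A);\Z_q)$ by a zigzag of natural quasi-isomorphisms. If $q\geq 7$, this equivalence may be chosen so that it commutes with the coproducts in the derived category of diagrams.
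\end{thm}

\begin{corr} \label{C1}
Let $q$ be admissible, and let $\Bbbk$ be any $\Z_{(q)}$-module. Then the Bousfield--Kan spectral sequence collapses at $E_2$, and
\[ \Hr^n(\BK(A);\Bbbk)\cong\bigoplus_{i+j=n}{\lim}^i \Hr^j(\BT;\Bbbk)^{\W_J}. \]
\end{corr}

\begin{corr} \label{C2}
Let $q\geq 7$, and let $\Bbbk$ be any commutative $\Z_q$-algebra, for instance $\Z_q$ or $\F_q$. Then for every $A$ there is an isomorphism of graded rings
\[ \Hr^\ast(\BK(A);\Bbbk)\cong \bigoplus_{i\geq 0}{\lim}^i \Hr^\ast(\BT;\Bbbk)^{\W_J}, \]
where the right hand side has the cup product of higher limits.
\end{corr}

\begin{corr} \label{C3}
Let $q$ be admissible, and let $\Bbbk$ be a commutative $\Z_{(q)}$-algebra. Then restriction $\Hr^\ast(\BK(A);\Bbbk)\to \Hr^\ast(\BT;\Bbbk)^{\W}$ is surjective, and its kernel is a nilpotent ideal. Under the assumptions of corollary \ref{C2} it is split by a ring homomorphism.
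\end{corr}

\noindent
Since the excluded primes no longer depend on $A$, one obtains a single formula for all Kac-Moody groups. Put $P=\Hr^\ast(\BT;\Z[1/30])$, order the set $I$, and define a cochain complex of graded modules by
\[ \Theta^i=\bigoplus_{J\in\gC(A),\ |J|=i} P\Big/\sum_{j\in J}P^{r_j}. \]
The differential from the summand $J$ to the summand $J\cup\{j\}$ is the projection, multiplied by $-1$ for each element of $J$ that precedes $j$.

\begin{corr} \label{C4}
For every $A$, the group $\Hr^n(\BK(A);\Z[1/30])$ is isomorphic to the part of $\Hr^\ast(\Theta^\bullet)$ of total degree $n$. If no subset of $I$ has type $E_8$, then $30$ may be replaced by $6$.
\end{corr}

\begin{remark}
Suppose that $q\geq 5$ and that $\W$ has no element of order $q$. Corollary \ref{C1} and the comparison theorem of \cite{Ki2} then show that the $q$-local Serre spectral sequence for the normalizer of $\To$, with $E_2$-term $\Hr^i(\W;\Hr^j(\BT))$, collapses in every rank.
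\end{remark}

\section{The operad of Levi subgroups} \label{operad}

\medskip
\noindent
Fix an admissible prime $q$. We work with $\infty$-categories, so that tensor products, limits and colimits are derived. Chains and cohomology have coefficients in $\Z_q$ until Section \ref{BKSS}. A class of degree $2w$ on a classifying space is said to have weight $w$.

\medskip
\noindent
For $J\in\gC(A)$, let $G_J$ be the pinned, split, simply connected group over $\Q$ with Dynkin diagram $J$. It is the product of the groups $G_C$ over the components $C$ of $J$, and it contains $G_{J'}$ for $J'\subseteq J$. The adjoint torus $D_J=\mathbb G_m^J$ acts on $G_J$, with the $i$-th coordinate scaling the $i$-th simple root group. For $U\subseteq\hat I$, let $T_U$ be the split torus with cocharacter basis $\{\alpha_v^\vee\}_{v\in U}$, and let $\rho: T_U\to D_J$ be given by the simple roots. Then $G_{J'}\rtimes T_{J\setminus J'}$ is the Levi subgroup of $G_J$ belonging to $J'$, and $G_J\rtimes T_{\hat I\setminus J}$ is the split form of $\K_J(A)$.

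\begin{defn}
A colour is a nonempty connected spherical subset. Let $J$ be spherical, and let $U\supseteq J$ be spherical or equal to $\hat I$. Define $\bE(J,U)$ to be the groupoid with objects $\sigma\in D_J$, and with a morphism $\tau:\sigma\to\rho(\tau)\sigma$ for each $\tau\in T_{U\setminus J}$.
\end{defn}

\noindent
The projection $D_J\to D_{J'}$ and the multiplication in the tori define associative compositions $\bE(J,U)\times\bE(J',J)\to\bE(J',U)$. Moreover $\bE(J',J)$ is the product of the $\bE(J'\cap C,C)$ over the components $C$ of $J$. We therefore have a coloured operad $\bE$: the operations with output $C$, whose inputs are the components of a subset $J\subseteq C$, are given by $\bE(J,C)$, and there are no other operations. The empty set gives the nullary operations.

\medskip
\noindent
Let $\bB G$ denote a group $G$ regarded as a groupoid with one object. Since $\tau g\tau^{-1}=\rho(\tau)(g)$, the formula
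\[ \bE(J,C)\times \bB G_J\longrightarrow \bB G_C,\qquad (\tau:\sigma\to\rho(\tau)\sigma,\ g)\longmapsto \tau\cdot\sigma(g) \]
defines a functor. These functors make the $\bB G_C$ into a strict $\bE$-algebra. We recover the Levi subgroups from this algebra, because
\[ \bE(J,U)\times_{D_J}\bB G_J=\bB(G_J\rtimes T_{U\setminus J}). \]
Their inclusions are induced by the algebra structure, using the identity $\bE(J',U)=\bE(J,U)\times_{D_J}\bE(J',J)$.

\medskip
\noindent
The algebraic counterpart of $\bE$ is the operad $\cO$ formed by the Koszul complexes
\[ \cO(J,U)=\Lambda(\epsilon_i : i\in J)\otimes\Gamma(\beta_v : v\in U\setminus J),\qquad d\beta_v=\sum_{i\in J}a_{v,i}\,\epsilon_i. \]
Here $\Gamma$ is a divided power algebra, $\epsilon_i$ has degree $1$, $\beta_v$ has degree $2$, and both have weight $1$. The composition $\cO(J,U)\otimes\cO(J',J)\to\cO(J',U)$ is the algebra map that kills $\epsilon_i$ for $i\notin J'$ and preserves the other generators. Writing $\Lambda_J=\cO(J,J)$, we have
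\begin{equation} \label{comp}
\cO(J,U)\otimes_{\Lambda_J}\cO(J',J)=\cO(J',U).
\end{equation}
The usual coproducts on $\Lambda$ and $\Gamma$ make $\cO$ a Hopf operad, so that $\cO$-algebras can be tensored colour by colour. For an $\cO$-algebra $M$, let $M_J$ be the tensor product of the $M_C$ over the components of $J$, and put
\[ \Phi_{J,U}M=\cO(J,U)\otimes_{\Lambda_J}M_J,\qquad L_CM=\hocolim_{J\subsetneq C}\Phi_{J,C}M. \]
Note that $\Phi_{J,U}M$ is a functor of $J$ by (\ref{comp}).

\begin{claim} \label{cells}
Algebras over $\cO$ and their morphisms can be built one colour at a time, in order of size. To extend an algebra $M$ over $C$ is to give a $\Lambda_C$-module $M_C$ and a map $L_CM\to M_C$. To extend a morphism $M\to N$ over $C$ is to give a map of $\Lambda_C$-modules $M_C\to N_C$ under $L_CM$.
\end{claim}

\begin{proof}
Apart from $\Lambda_C$, the operations with output $C$ have smaller colours as inputs. So the claim holds if $L_CM$ is replaced by the value at $C$ of the free extension of $M$. This value is the tensor product of the right module $\cO(-,C)$ with the left module $J\mapsto M_J$, over the differential graded category with objects $J\subsetneq C$ and morphisms $\cO(J',J)$. For each $J'$ the poset of $J$ with $J'\subseteq J\subsetneq C$ is contractible. Hence (\ref{comp}) shows that $\cO(-,C)$ is the homotopy colimit of the modules $\cO(J,C)\otimes_{\Lambda_J}\cO(-,J)$, and the tensor product is $L_CM$.
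\end{proof}

\noindent
We shall need the cohomology rings of the groups $G_C\rtimes D_C$. Let $\omega_i$ and $d_i$ be the coordinate characters of $T_C$ and of $D_C$, and put
\[ P_C=\Z_q[\omega_i,d_i : i\in C],\qquad R_C=\Z_q[d_i : i\in C], \]
\[ S_C=P_C^{\W_C},\qquad \Theta_C=P_C\Big/\sum_{i\in C}P_C^{r_i}. \]
The simple roots are $\alpha_i=\sum_{j\in C}a_{j,i}\omega_j+d_i$. The reflection $r_i$ sends $\omega_i$ to $\omega_i-\alpha_i$ and fixes the other generators, so all invariant linear forms lie in $R_C$. If $C'=C\setminus\{j\}$ is a colour, the evident homomorphism $(G_{C'}\rtimes T_{\{j\}})\rtimes D_C\to G_{C'}\rtimes D_{C'}$ embeds $P_{C'}$ in $P_C$. This embedding preserves the elements $\omega_i$ and $\alpha_i$, it sends $d_i$ to $d_i+a_{j,i}\omega_j$, and it gives
\begin{equation} \label{basechange}
P_C=P_{C'}\otimes_{R_{C'}}R_C[\omega_j].
\end{equation}

\begin{claim} \label{cube}
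Let $G$ be a connected reductive group with derived group $G_J$, and let $P$ be the cohomology of the classifying space of its maximal torus. The Levi subgroup belonging to $J'\subseteq J$ has a classifying space with cohomology $P^{\W_{J'}}$. With alternating signs on the inclusions, the complex
\[ 0\to P^{\W_J}\to\bigoplus_{|J'|=|J|-1}P^{\W_{J'}}\to\cdots\to\bigoplus_{i\in J}P^{r_i}\to P\to P\Big/\sum_{i\in J}P^{r_i}\to 0 \]
is split exact. Its last term is free over $P^{\W_J}$ on one generator, whose weight is the number of positive roots.
\end{claim}

\begin{proof}
As there is no $q$-torsion, the Leray--Hirsch theorem applies to each inclusion of Levi subgroups. So the cohomology ring belonging to $J'$ is a direct summand of $P$, and it equals $P^{\W_{J'}}$ because it does so rationally. It is free over $P^{\W_J}$, and modulo the augmentation ideal of $P^{\W_J}$ it becomes the cohomology of a flag variety. The latter has a basis of Schubert classes, indexed by the $w\in\W_J$ with no right descent in $J'$. If we omit the last term, the reduced complex is therefore the sum over $w$ of the complexes of subsets of the set of non-descents of $w$. Such a summand is split exact unless $w$ is the longest element. The graded Nakayama lemma completes the proof.
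\end{proof}

\section{The unstable Adams operation and the weight grading} \label{adams}

\medskip
\noindent
We will keep track of the diagonal through finitely many stages of coherence. An $\bA_\ell$-coalgebra (without counit) in a monoidal $\infty$-category is an object $X$ with compatible maps $\cK_k\to\Map(X,X^{\otimes k})$ for $2\leq k\leq\ell$. Here $\cK_k$ is Stasheff's associahedron, a disc of dimension $k-2$. An $\bA_\ell$-structure determines a map $\partial\cK_{\ell+1}\to\Map(X,X^{\otimes(\ell+1)})$, and its extensions to an $\bA_{\ell+1}$-structure are the extensions of this map over $\cK_{\ell+1}$; see \cite{St} and \cite[\S 4.1.6]{L}.

\begin{claim} \label{model}
The complexes $M_C=C_\ast(BG_C(\C))$ form an $\bA_{q-1}$-coalgebra $M$ in $\cO$-algebras graded by weights in $\Z/(q-1)$. If $U$ is a colour or $\hat I$, the diagram $J\mapsto\Phi_{J,U}M$, with its coproduct, is the diagram of chains on the spaces $B(G_J\rtimes T_{U\setminus J})(\C)$. For $U=C$, the functor $-\otimes_{\Lambda_C}\Z_q$ corresponds to taking homotopy orbits by $D_C$. In all these complexes the homology of degree $2w$ has weight $w$.
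\end{claim}

\begin{proof}
We first construct the grading. For a scheme $Y$ of finite type over $\Q$, the pro-$q$ completion of $Y(\C)$ is naturally that of the \'etale homotopy type of $Y_\C$ \cite{AM}. As in \cite{Su}, an automorphism $\psi$ of the field $\C$ therefore acts on the product preserving functor $Y\mapsto Y(\C)^\wedge_q$. We only need this for products of tori and of groups $G_J$, since these make up the nerves of the groupoids of Section \ref{operad}.

\smallskip
\noindent
On split tori this functor is $T\mapsto K(\pi_1T\otimes\Z_q,1)$. Pointed mapping spaces between such spaces are discrete, so $\psi$ acts coherently by a scalar. The cyclotomic character is surjective, and we choose $\psi$ so that this scalar is a primitive $(q-1)$-st root of unity $\zeta\in\Z_q$. Restriction to a maximal torus shows that $\psi$ acts by $\zeta^w$ on the homology of degree $2w$ of each classifying space in the statement. In other words it is an unstable Adams operation.

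\smallskip
\noindent
Now take $q$-completed chains and realize the nerves. We obtain bounded below complexes of finite type, with an automorphism whose eigenvalues on mod $q$ homology lie in $\F_q^\times$. Such a complex is the sum of its completions at the ideals $(q,\psi-\zeta^w)$ of $\Z_q[\psi^{\pm1}]$, for $w\in\Z/(q-1)$. There are no derived maps between summands of different weights $w$, and weights add under tensor product. So this decomposition is a symmetric monoidal functor, and $M$ becomes a graded algebra over the graded operad $C_\ast(\bE)$.

\smallskip
\noindent
It remains to replace $C_\ast(\bE)$ by $\cO$. By a base we mean a family of $\Z/(q-1)$-graded augmented simplicial commutative $\Z_q$-algebras $X_i$ for $i\in I$ and $Y_v$ for $v\in\hat I$, with maps $Y_v\to\bigotimes_iX_i$. A base gives objects
\[ \Big(\bigotimes_{i\in J}X_i\Big)\otimes_{\bigotimes_{v\in U\setminus J}Y_v}\Z_q, \]
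which compose as in Section \ref{operad} and so form an operad. This construction commutes with tensor products of bases. Hence the pairs consisting of a base and an algebra over its operad form a symmetric monoidal $\infty$-category, and the diagrams in the statement are symmetric monoidal functors on it.

\smallskip
\noindent
There are two bases to compare, and each is a coalgebra by means of the diagonal maps of the lattices $\pi_1$. The topological base consists of the completed group rings of the simplicial abelian groups $K(\pi_1\otimes\Z_q,1)$, for the coordinate circles of $D_I$ and $T_{\hat I}$, with the maps given by $\rho$. It is graded by the action of $\zeta$, and its operad is $C_\ast(\bE)$. The diagonal maps make the pair formed by this base and $M$ into a coalgebra. The algebraic base consists of the free simplicial commutative algebras on the modules $\pi_1\otimes\Z_q$, placed in degree one and weight one. These are $\Z$-graded, with the $w$-th exterior power in weight $w$ and degree $w$, so their underlying commutative algebras in complexes are naturally exterior algebras. The Hopf operad of this base is therefore $\cO$.

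\smallskip
\noindent
Choosing cycles of weight one shows that each algebra in the topological base is also free on one generator of degree one and weight one. The $j$-th homotopy group of the space of maps from such an algebra to a tensor product of such algebras is the part of an exterior power $\Lambda^{j+1}$ of weight congruent to one. This vanishes unless $q-1$ divides $j$. It follows that the two bases are equivalent by a map that is the identity on $\Hr_1$. The space of maps from either base to its $k$-th tensor power is a homotopy pullback of products of the spaces just considered. So its components are detected on $\Hr_1$, and its homotopy groups $\pi_j$ vanish for $0<j\leq q-3$. Thus the two coproducts are homotopic, and the extensions over $\cK_k$ are unique up to homotopy for $3\leq k\leq q-1$. The two bases are therefore equivalent as $\bA_{q-1}$-coalgebras, and we transport $M$ along this equivalence.
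\end{proof}

\noindent
Let $t$ be a variable of degree $0$ and weight $-(q-1)$. Complexes graded by $\Z/(q-1)$ are the same as $\Z$-graded complexes over $\Z_q[t^{\pm1}]$. From now on all weights lie in $\Z$. We put $B_\nu=\Z_q[t]/t^\nu$.

\begin{defn}
A graded complex $H$ is pure if its part of weight $w$ is a finitely generated free module placed in degree $2w$, and is zero for $w<0$. For a connective graded commutative $\Z_q$-algebra $B$, let $\cA(B)$ be the monoidal $\infty$-category of graded $\cO$-algebras $N$ over $B$ such that each $N_C$ is equivalent, as a module over $\Lambda_C\otimes B$, to $H\otimes B$ for some pure $H$ with trivial $\Lambda_C$-action.
\end{defn}

\noindent
For $N$ in $\cA(B)$, the modules $\Phi_{J,C}N$ have the same form. By claim \ref{cells}, every mapping space in $\cA(B)$ is thus a finite limit of spaces
\begin{equation} \label{maps}
\Map_{\Lambda_C\otimes B}(H'\otimes B,H\otimes B)=\Map_{\Z_q}(H'\otimes\Gamma_C,H\otimes B),
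\end{equation}
where $H$, $H'$ and $\Gamma_C=\Z_q\otimes_{\Lambda_C}\Z_q$ are pure. The same is true of the spaces of maps $L_CN\to H\otimes B$. A summand $\Z_qt^\nu$ of $B$ contributes to (\ref{maps}) only in the homotopy group of degree $2\nu(q-1)$, and does not contribute at all if $\nu<0$. We draw three conclusions:
\begin{itemize}
\item Mapping spaces in $\cA(\Z_q)$ are discrete.
\item Mapping spaces in $\cA(\Z_q[t])$ are the limits of those in the $\cA(B_\nu)$.
\item The monoidal functor $\cA(\Z_q[t])\to\cA(\Z_q[t^{\pm1}])$ is an equivalence. It is fully faithful, and objects lift one colour at a time.
\end{itemize}

\medskip
\noindent
The algebra $M$ belongs to $\cA(\Z_q[t^{\pm1}])$. Indeed, $S_C$ is free over $R_C$, a basis element of weight $w$ is a $\Lambda_C$-linear map $M_C\to\Z_q[2w]$, and these maps together give the required equivalence. So $M$ lifts to an $\bA_{q-1}$-coalgebra $\cM$ in $\cA(\Z_q[t])$. We put
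\[ \bM=\cM\otimes_{\Z_q[t]}\Z_q. \]
Since $\cA(\Z_q)$ is an ordinary category, $\bM$ is a strictly coassociative coalgebra in it. The set of components of (\ref{maps}) is the same for $\Z_q$, $\Z_q[t]$ and $\Z_q[t^{\pm1}]$. Hence the structure maps and coproducts of $\bM$ and $M$ induce the same maps in cohomology, both before and after applying $-\otimes_{\Lambda_C}\Z_q$. Our aim is to show that $\cM$ is the trivial deformation $\bM\otimes\Z_q[t]$.

\section{The deformation complex} \label{def}

\medskip
\noindent
We shall trivialize $\cM$ in three stages, along Hopf suboperads
\[ \cO_0\subset\cO_1\subset\cO_2\subset\cO_3=\cO. \]
Call a colour a path if it has Dynkin type $A_r$ for some $r$. Let $C^\circ$ be the set of interior nodes of a path $C$, that is, of nodes with two neighbours in $C$. The operad $\cO_0$ has no colours, and $\cO_2$ is the full suboperad on the paths. The operad $\cO_1$ has the same colours as $\cO_2$, but in $\cO(J,C)$ we omit the generators $\epsilon_i$ for which $i$ is an interior node of a component of $J$. This is compatible with composition. It is compatible with the differential because, in a path, such a node has no neighbour outside $J$. Formula (\ref{comp}), claim \ref{cells} and the discussion of (\ref{maps}) apply to each $\cO_s$, and we write $\cA_s(B)$ for the corresponding $\infty$-categories.

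\begin{defn}
Let $B$ be augmented over $\Z_q$, and let $s\in\{1,2,3\}$. Define $\cX^s_\ell(B)$ to be the space of $\bA_\ell$-coalgebras in $\cA_s(B)$, equipped with an equivalence between the reduction to $\Z_q$ and $\bM$, and a compatible equivalence between the restriction to $\cO_{s-1}$ and $\bM\otimes B$. Its base point is $\bM\otimes B$.
\end{defn}

\noindent
Fix $\nu\geq 1$ and put $m=\nu(q-1)$. For a colour $C$ and $k\geq 1$, let
\[ F^k_C=\Hom_{R_C}\big(S_C^{\otimes k},\Theta_C\big)_{-m} \]
be the group of maps that lower the weight by $m$, where the tensor power is taken over $R_C$. Let $b:F^k_C\to F^{k+1}_C$ be the Hochschild differential. If $C'=C\setminus\{j\}$ is a colour, define $\delta:F^k_{C'}\to F^k_C$ as follows: extend a cochain linearly over $R_C[\omega_j]$ using (\ref{basechange}), restrict its arguments to $S_C\subset P_C^{\W_{C'}}$, and project its values to $\Theta_C$. With the usual signs, the $F^k_C$ form a double complex in which $F^k_C$ has total degree $k+|C|$.

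\medskip
\noindent
For a path $C$, let $\fd\subset R_C$ be the ideal generated by the $d_i$ with $i\in C^\circ$. The double complex has three subquotients:
\begin{itemize}
\item $F_3$ is the sum of the $F^k_C$ over the colours that are not paths;
\item $F_2$ is the sum, over the paths, of the cochains with values in $\fd\Theta_C$;
\item $F_1$ is the sum, over the paths, of the cochains with values in $\Theta_C/\fd\Theta_C$.
\end{itemize}
We write $F_s^{\leq\ell}$ for the quotient of $F_s$ formed by the terms with $k\leq\ell$.

\begin{claim} \label{tangent}
The components of the fibre of $\cX^s_\ell(B_{\nu+1})\to\cX^s_\ell(B_\nu)$ over the base point are in bijection with $\Hr^{2m+2}(\Tot F_s^{\leq\ell})$. The bijection takes the base point to zero, and is compatible with lowering $\ell$.
\end{claim}

\begin{proof}
Put $V=\Z_qt^\nu$. There are pullbacks of square zero extensions
\[ B_{\nu+1}=B_\nu\times_{\Z_q\oplus V[1]}\Z_q,\qquad \Z_q\oplus V[n]=\Z_q\times_{\Z_q\oplus V[n+1]}\Z_q, \]
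and the functors $\cA_s$ preserve them. For mapping spaces this follows from (\ref{maps}). For objects, (\ref{maps}) shows that an automorphism of $H\otimes(\Z_q\oplus V[n])$ that reduces to the identity of $H$ is homotopic to the identity. So the underlying modules can be glued, and then so can the structure maps, one colour at a time. It follows that the spaces $\cX^s_\ell(\Z_q\oplus V[n])$ form a spectrum, whose zeroth space is the fibre in question. We first compute the analogous spectrum for deformations over all of $\cO$, with no trivialization on a suboperad.

\smallskip
\noindent
As $n$ varies, the fibres of
\[ \Map\big(\bM,\bM^{\otimes k}\otimes(\Z_q\oplus V[n])\big)\longrightarrow\Map(\bM,\bM^{\otimes k}) \]
over the iterated coproduct form a spectrum $\Der^k$. By claim \ref{cells} it is filtered by the poset of colours, with layers
\[ \Hom_{\Lambda_C}\big(\bM_C/L_C\bM,\ \bM_C^{\otimes k}\otimes V\big). \]
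By claim \ref{cube}, the complex $(\bM_C/L_C\bM)\otimes_{\Lambda_C}\Z_q$ is the $|C|$-fold suspension of a pure complex with dual $\Theta_C$. The module $\bM_C^{\otimes k}$ is pure with trivial action, and the dual of $\bM_C^{\otimes k}\otimes_{\Lambda_C}\Z_q$ is the free $R_C$-module $S_C^{\otimes k}$. So the layer has a single homotopy group, in degree $2m-|C|$, and passing to these duals identifies it with $F^k_C$.

\smallskip
\noindent
The attaching map from the layer $C'=C\setminus\{j\}$ to the layer $C$ comes from the face $C'$ of the cube of subsets of $C$. It applies the functor $\cO(C',C)\otimes_{\Lambda_{C'}}-$ to a map, composes on one side with the structure map of $\bM^{\otimes k}$, and composes on the other side with the boundary map of the cube. On the duals these three steps are the base change (\ref{basechange}), the restriction to $S_C$, and the projection to $\Theta_C$. So the attaching map is $\delta$, and
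\begin{equation} \label{der}
\pi_j\Der^k=\Hr^{2m-j}(F^k_\bullet,\delta).
\end{equation}

\smallskip
\noindent
Loops of deformations are automorphisms, so for $\ell=1$ the deformation spectrum is $\Sigma\Der^1$. Extending over the associahedron $\cK_k$ adds a layer $\Sigma^{2-k}\Der^k$. The deformation spectrum is thus filtered by the pairs $(k,C)$ with $k\leq\ell$, and the layer $(k,C)$ has the single homotopy group $F^k_C$, in degree $2m+2-k-|C|$. Its homotopy is therefore the cohomology of a cochain complex on these groups. A component of the differential can only enlarge $C$ by one node, in which case it is $\delta$, or raise $k$ by one. In the second case it is the linearization of the boundary of $\cK_{k+1}$, which is the signed sum of the $k+2$ composites of a $k$-ary operation with the coproduct. (For $k=1$ these arise from conjugating the coproduct by an automorphism.) On the duals this is $b$.

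\smallskip
\noindent
The same computation for $\cO_2$ retains only the paths. For $\cO_1$ it also reduces modulo $\fd$, since the generators $\epsilon_i$ dual to the interior $d_i$ are absent. The restriction maps from $\cO_3$ to $\cO_2$ to $\cO_1$ to $\cO_0$ induce the evident surjections of double complexes, and their kernels are $F_3$, $F_2$ and $F_1$.
\end{proof}

\noindent
We shall know more about our obstruction classes, because $\cM$ will have one more stage of coherence than we are trying to trivialize. That stage need not be trivial modulo $t^\nu$, so some care is required in using it.

\begin{claim} \label{lift}
Let $\ell\leq q-2$, and assume that $\ell\geq 2$ or that $s=3$. Let $N$ be a point of $\cX^s_{\ell+1}(B_{\nu+1})$, and let a path from its image in $\cX^s_\ell(B_\nu)$ to the base point be given. Then the resulting class in $\Hr^{2m+2}(\Tot F_s^{\leq\ell})$ lies in the image of $\Hr^{2m+2}(\Tot F_s^{\leq\ell+1})$.
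\end{claim}

\begin{proof}
Let $Y$ be the space of maps of $\cO_s$-algebras $N\to N^{\otimes(\ell+1)}$ that extend the iterated coproduct of $\bM\otimes B_{\nu+1}$ on $\cO_{s-1}$. Let $\overline Y$ be the corresponding space over $B_\nu$. By the given trivialization, $\overline Y$ is pointed by the iterated coproduct of $\bM\otimes B_\nu$. Let $Z$ be the fibre of $Y\to\overline Y$. The $\bA_\ell$-structure of $N$ and its trivialization give a map $\gamma:\partial\cK_{\ell+1}\to Z$, which by assumption extends over $\cK_{\ell+1}$ as a map to $Y$. It suffices to extend $\gamma$ as a map to $Z$. For this gives a new $\bA_{\ell+1}$-structure which is trivial modulo $t^\nu$, and claim \ref{tangent} applies to it.

\smallskip
\noindent
We use the following observation. Suppose that
\begin{equation} \label{tri}
\cD_0\,t^\nu\longrightarrow\cD\longrightarrow\cD_0\otimes B_\nu
\end{equation}
is a fibre sequence of graded $B_{\nu+1}$-modules, where $\cD_0$ is a graded complex over $\Z_q$. The connecting homomorphism is linear over $\Z_q[t]$, and $t$ acts by zero on its target. Hence every homotopy class of $\cD_0\otimes B_\nu$ that reduces to zero in $\cD_0$, being divisible by $t$, lifts to $\cD$.

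\smallskip
\noindent
Let $s=3$. A subset of a colour has at most one component that is not a path. So once an algebra is fixed on $\cO_2$, its structure maps are linear or constant in the remaining colours. Its extensions to $\cO$ are thus the objects, under a fixed object $L$, of a stable $B_{\nu+1}$-linear $\infty$-category of modules. We regard $N^{\otimes(\ell+1)}$ as such an extension by pulling back along the coproduct on $\cO_2$. Then $Y$, which is nonempty, is a torsor under the infinite loop space of the weight zero part of the graded module $\cD=\Hom(N/L,N^{\otimes(\ell+1)})$. Since $N$ is trivial modulo $t^\nu$, this module lies in a sequence (\ref{tri}) whose last term governs $\overline Y$.

\smallskip
\noindent
If $\ell=1$, we must show that $Z$ is nonempty. The image in $\overline Y$ of the coproduct of $N$ differs from the base point by a class that vanishes modulo $t$, and we correct the coproduct by a lift of that class. If $\ell\geq 2$, every class in $\pi_{\ell-1}\overline Y$ vanishes modulo $t$, because mapping spaces over $\Z_q$ are discrete. So $\pi_{\ell-1}Y\to\pi_{\ell-1}\overline Y$ is onto, for any base point in $Z$. By the homotopy sequence of the fibration, $\gamma$ is null-homotopic in $Z$.

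\smallskip
\noindent
Now let $s\leq2$, so that $\ell\geq 2$. Replace the colours by oriented paths, giving each input of an operation the orientation induced from its output. This defines operads that map to $\cO_s$ and $\cO_{s-1}$, and restriction to them gives spaces $Z'\to Y'\to\overline{Y'}$. These operads are planar, since the inputs are ordered along the output, so their algebras can be tensored with associative algebras. The cotensor of an algebra $X$ with the circle is $X\otimes C^\ast(S^1)$, and as an augmented associative algebra $C^\ast(S^1)$ is the trivial square zero extension $\Z_q\oplus\Z_q[-1]$. It follows that the positive homotopy groups of $Y'$, at a point of $Z'$, are those of the weight zero part of a graded $B_{\nu+1}$-module $\cD$, namely the module of derivations $N\to N^{\otimes(\ell+1)}$ relative to the smaller operad. This module lies in a sequence (\ref{tri}). As before, $\gamma$ is null-homotopic in $Z'$.

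\smallskip
\noindent
Finally, $Z$ and $Z'$ are torsors under the infinite loop spaces of the corresponding relative spectra $\Der^{\ell+1}$. By (\ref{der}), the map between these spectra on $\pi_{\ell-2}$ is the map on $\Hr^{2m+2-\ell}$ from $(F_s^{\ell+1},\delta)$ to its oriented version. In the latter, each path with at least two nodes occurs twice, and averaging over the two orientations is a chain retraction in degrees at least two. Since $2m+2-\ell\geq 3$, the map is injective. So $\gamma$ is null-homotopic in $Z$.
\end{proof}

\section{A contraction by Demazure operators} \label{contr}

\medskip
\noindent
The bar complex of a polynomial algebra retracts onto its homology, but with $q$-adic coefficients one cannot obtain a natural retraction by symmetrizing. We only need naturality for multiplication of polynomials in one variable, and for this purpose Demazure operators can take the place of symmetrizers.

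\medskip
\noindent
Let $S$ be a commutative ring, and let $S[u]=S[u_0,\dots,u_r]$ be augmented by $u_j\mapsto 0$. Put $\varphi(z)=\sum u_jz^j$. Call a homomorphism $S[u]\to S'[u']$ between two such algebras elementary if it extends a homomorphism $S\to S'$ and sends $\varphi(z)$ to $g(z)\varphi'(\pm z)$, for some $g\in S'[z]$.

\begin{claim} \label{hecke}
The normalized bar complex of $S[u]$ over $S$ has a deformation retraction, natural for elementary homomorphisms, onto a complex whose term of degree $k$ is a direct summand of $(\bigoplus_jSu_j)^{\otimes k}$. In the monomial bases it is given by integer matrices, which preserve both the number of factors $u_j$ and the sum of their indices.
\end{claim}

\begin{proof}
Consider the part of the bar complex with $p\geq1$ factors $u_j$. It is the sum of the products of symmetric powers indexed by the compositions $p=p_1+\dots+p_k$. A linear form on such a summand is determined by its value on
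\[ \varphi(z_1)\cdots\varphi(z_{p_1})\otimes\cdots\otimes\varphi(z_{p-p_k+1})\cdots\varphi(z_p). \]
Let $\Pi$ be the module of polynomials in $z_1,\dots,z_p$ over $S$ of degree at most $r$ in each variable. The value above is an arbitrary element of $\Pi$ that is symmetric in each block of variables. So the dual complex has in degree $k$ the sum of the modules $\Pi^U$, for $U\subseteq\{1,\dots,p-1\}$ of size $p-k$, where $\Pi^U$ denotes the invariants of the transpositions $s_i$ with $i\in U$. Its differential is the signed sum of the inclusions.

\smallskip
\noindent
The Demazure operators \cite{D}
\[ \pi_if=\frac{z_if-z_{i+1}\,s_if}{z_i-z_{i+1}} \]
preserve $\Pi$ and the total degree. They are idempotent and satisfy the braid relations, so they define an action of the $0$-Hecke ring $\cH$, which has a basis $\pi_w$ indexed by permutations \cite{N}. Let $\pi_U$ be the idempotent belonging to the longest element of $\langle s_i: i\in U\rangle$. Then $\Pi^U=\pi_U\Pi$. So our dual complex is obtained by applying $-\otimes_{\cH}\Pi$ to the complex of projective right $\cH$-modules with terms $\bigoplus_U\pi_U\cH$.

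\smallskip
\noindent
The module $\pi_U\cH$ is spanned by the $\pi_w$ for which $U$ consists of left descents of $w$. Decomposing by $w$, we see that this complex is exact except in degree $k=p$, where its cohomology is $\cH/\sum\pi_i\cH$. That module is projective: it is isomorphic to the right ideal generated by the idempotent $\prod(1-\pi_i)$, the product being taken along a reduced word for the longest permutation. The complex is therefore the sum of its cohomology and a split exact complex. We fix, for each $p$, a deformation retraction onto the cohomology. Its components are left multiplications by elements of $\cH$.

\smallskip
\noindent
The transpose of an elementary homomorphism changes the signs of all the $z_a$ or of none, and then multiplies by the symmetric polynomial $\prod_ag(z_a)$. Both operations commute with $\cH$. Dualizing back proves the claim.
\end{proof}

\noindent
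Put $e=1$ if $q=5$, and $e=2$ if $q\geq 7$. Then $e+3\leq q-1$ and $m\geq 2e+2$.

\begin{claim} \label{vanish}
For $s\in\{1,2,3\}$ and $\ell=e+3-s$, the map
\[ \Hr^{2m+2}(\Tot F_s^{\leq\ell+1})\longrightarrow \Hr^{2m+2}(\Tot F_s^{\leq\ell}) \]
is zero.
\end{claim}

\begin{proof}
A cocycle has components $o_k$ for $1\leq k\leq\ell+1$, where $o_k$ is supported on colours with $2m+2-k$ nodes, and $bo_k+\delta o_{k+1}=0$ for $k\leq\ell$. We will construct operators $h:F_s^{k+1}\to F_s^k$ on these colours, which commute with each component of $\delta$, and such that $(bh+hb)o_k=o_k$ for $k\leq\ell$. (On $F_s^1$ we set $h=0$.) With the signs of the total complex $h$ anticommutes with $\delta$. The claim then follows from
\[ \delta ho_{k+1}+bho_k=hbo_k+bho_k=o_k\qquad(k\leq\ell). \]

\smallskip
\noindent
The Hochschild complex of $S_C$ with coefficients in $\Theta_C$ is obtained by applying $\Hom_{S_C}(-,\Theta_C)$ to the unnormalized bar complex of the augmented $S_C$-algebra $S_C\otimes_{R_C}S_C$. The term $k=0$ splits off, since its differential is zero. The unnormalized bar complex retracts naturally onto the normalized one, so it is enough to give suitable retractions of the latter.

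\medskip
\noindent
{\em Paths with a chosen edge.} Let $C$ be a path with nodes $1,\dots,n-1$ in order, and choose an edge $\{i-1,i\}$. Define linear forms $x_1,\dots,x_n$ in $P_C$ by
\[ x_i=\omega_i-\omega_{i-1},\qquad x_a-x_{a+1}=\alpha_a\quad(1\leq a<n). \]
The reflection $r_a$ exchanges $x_a$ and $x_{a+1}$ and fixes the others. The sum of the $x_a$ lies in $R_C$, and $P_C$ is polynomial over $R_C$ on any $n-1$ of them. Hence $S_C$ is polynomial over $R_C$ on the coefficients of $z^0,\dots,z^{n-2}$ in $f(z)=\prod(z-x_a)$. So
\[ S_C\otimes_{R_C}S_C=S_C[u_0,\dots,u_{n-2}],\qquad \varphi(z)=1\otimes f(z)-f(z)\otimes1, \]
and claim \ref{hecke} gives an operator $h$. Reversing the path replaces the $x_a$ by their negatives, so $h$ depends only on the edge.

\smallskip
\noindent
Let $C'=C\setminus\{j\}$ be a path containing the edge. Its forms $x_a$ are those of $C$, except for one form $x$. This form is invariant under $\W_{C'}$, so it lies in $R_C[\omega_j]$. After the base change (\ref{basechange}), restriction of arguments therefore sends $\varphi(z)$ to $(z-x)\varphi'(z)$. This is an elementary homomorphism, and so $h$ commutes with $\delta:F^k_{C'}\to F^k_C$.

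\smallskip
\noindent
The operator $1-bh-hb$ on $F^k_C$ factors through the maps to $\Theta_C$ from a module generated in weights at most $kn$. These maps lower the weight by $m>0$, whereas $\Theta_C$ begins in weight $n(n-1)/2$ by claim \ref{cube}. Hence $bh+hb=1$ whenever $n\geq 2k+1$. For $s\leq2$ and $k\leq\ell\leq e+2$, the paths carrying $o_k$ have $n=2m+3-k\geq 3e+5$, so this condition holds. The paths carrying $o_{\ell+1}$ have at least six nodes, so they have edges.

\medskip
\noindent
{\em The case $s=1$.} Moving the chosen edge across an interior node $i$ adds $\pm d_i$ to every $x_a$. Modulo $\fd$, the operator $h$ is thus independent of the edge. For each inclusion $C'\subset C$ we may compute it with an edge of $C'$. So it commutes with all of $\delta$ on $F_1$.

\medskip
\noindent
{\em The case $s=2$.} Here $h$ does depend on the edge, and we split $F_2$ into subcomplexes on each of which an edge can be chosen. Let $Q\subseteq C$ be a subpath with at least three nodes, and put
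\[ P_{C,Q}=\Z_q[\alpha_i\ (i\in C),\ \omega_i\ (i\in Q)]\subseteq P_C. \]
This subring is stable under $\W_C$. For $i\in C^\circ$ we have $d_i=\alpha_i-2\omega_i+\omega_{i-1}+\omega_{i+1}$. So $P_{C,Q}$ contains the $d_i$ with $i\in Q^\circ$, and $P_C$ is polynomial over it on the invariant elements $d_i$ with $i\in C^\circ\setminus Q^\circ$. Put $R_{C,Q}=R_C\cap P_{C,Q}$, and define $S_{C,Q}$ and $\Theta_{C,Q}$ from $P_{C,Q}$ as before. Then $R_C$, $S_C$ and $\Theta_C$ are obtained from these by adjoining the same variables. Let $d_Q$ be the product of the $d_i$ over the one or two end nodes of the path $Q^\circ$. Extension of scalars embeds
\[ F^k_{C,Q}=\Hom_{R_{C,Q}}\big(S_{C,Q}^{\otimes k},\ d_Q\Theta_{C,Q}\big)_{-m} \]
in $F^k_C$. For fixed $Q$, the sum of these groups over all $k$ and all paths $C\supseteq Q$ is stable under $b$. It is stable under $\delta$ because $P_{C',Q}\subseteq P_{C,Q}$, and because the $d_i$ with $i\in Q^\circ$ are the same elements for $C'$ and for $C$.

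\smallskip
\noindent
We assert that $F_2$ is the direct sum of these subcomplexes. Fix $C$, and filter the cochains by requiring their values to lie in the powers of $\fd$. The filtration is complete and separated, since the value on a given argument has a fixed weight. Let $\overline F$ denote the cochains modulo $\fd$, of all weights. The associated graded group of $F^k_C$ is the part of weight $-m$ in $\overline F\otimes\Z_q[d_i: i\in C^\circ]$. That of $F^k_{C,Q}$ is the part of weight $-m$ in $\overline F\otimes d_Q\Z_q[d_i: i\in Q^\circ]$. A nonconstant monomial lies in $d_Q\Z_q[d_i: i\in Q^\circ]$ for exactly one $Q$, namely the one for which $Q^\circ$ is the smallest interval containing its variables. This proves the assertion.

\smallskip
\noindent
Now choose an edge in each $Q$, and use it to define $h$ on the summand belonging to $Q$. The forms $x_a$ then lie in $P_{C,Q}$. So $F^k_{C,Q}$ consists of the cochains whose values on tensor products of monomials in the $u_j$ lie in $d_Q\Theta_{C,Q}$, and it is preserved by $h$. Every path that occurs in this summand contains the chosen edge, so $h$ commutes with $\delta$.

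\medskip
\noindent
{\em The case $s=3$.} Now $\ell=e$. The colours carrying $o_k$ have at least $3e+5\geq 8$ nodes, and at least $3e+6\geq 9$ nodes if $k\leq\ell$. So a colour of type $E_8$ can only carry $o_{\ell+1}$. It lies in no larger colour, and we put $h=0$ on it. All the other colours have type $B_n$, $C_n$ or $D_n$ with $n\geq 8$, and an inclusion between two of them preserves the series.

\smallskip
\noindent
Since $2$ is invertible, $P_C=R_C[x_1,\dots,x_n]$, where the $x_a$ are the standard coordinates in the span of the roots. Put $f(z)=\prod(z-x_a^2)$, and define $\varphi(z)=\sum_{j<n}u_jz^j$ as before. If $C'=C\setminus\{j\}$ is not a path and is connected, it has the same coordinates except for one form $x\in R_C[\omega_j]$. Restriction then sends $\varphi(z)$ to $(z-x^2)\varphi'(z)$. In types $B$ and $C$ we have $S_C\otimes_{R_C}S_C=S_C[u]$, and claim \ref{hecke} gives an operator $h$ that commutes with $\delta$.

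\smallskip
\noindent
In type $D$, put $c=x_1\cdots x_n$ and $\eta=1\otimes c-c\otimes1$. Then
\[ S_C\otimes_{R_C}S_C=S_C[u]\oplus S_C[u]\,\eta,\qquad \eta^2=(-1)^nu_0-2c\,\eta. \]
Restriction sends $\eta$ to $\pm x\eta'$, so it respects this decomposition. First replace the relation by $\eta^2=0$. The algebra is then the tensor product of $S_C[u]$ and $S_C[\eta]/\eta^2$. The normalized bar complex of the second factor has basis $\eta^{\otimes j}$ and zero differential. So the Eilenberg--Zilber retraction, followed by claim \ref{hecke}, gives a natural deformation retraction that preserves the number of factors $\eta$. In degree $k$, its target is a summand of a free module whose generators involve exactly $k$ of the elements $u_j$ and $\eta$. Restoring the true relation perturbs the bar differential by a natural operator that lowers the number of factors $\eta$. The homological perturbation lemma \cite{Br} applies, and its formulas give a natural deformation retraction of the true bar complex onto a complex with the same terms. It does not depend on the sign of $\eta$. This defines $h$.

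\smallskip
\noindent
In all three types the retract is generated in degree $k$ by elements of weight at most $2nk$, while $\Theta_C$ begins in weight at least $n(n-1)$. So $bh+hb=1$ on $F^k_C$ when $n\geq 2k+1$. This holds for $k\leq e$ and $n\geq 3e+6$.
\end{proof}

\section{The Bousfield--Kan spectral sequence} \label{BKSS}

\medskip
\noindent
{\bf The proof of theorem \ref{T1}}

\medskip
\noindent
We show for $s=1,2,3$ in turn that the restriction of $\cM$ to $\cO_s$ is a trivial deformation of $\bM$ as an $\bA_\ell$-coalgebra, where $\ell=e+3-s$. At each stage $\cM$ defines a point of $\cX^s_{\ell+1}(\Z_q[t])$. For $s=1$ this is because $e+3\leq q-1$, and for $s>1$ it is the result of the previous stage.

\medskip
\noindent
Suppose that the image of this point in $\cX^s_\ell(B_\nu)$ has been joined to the base point, as it is canonically for $\nu=1$. By claim \ref{tangent}, the obstruction to lifting the path to $B_{\nu+1}$ lies in $\Hr^{2m+2}(\Tot F_s^{\leq\ell})$. By claim \ref{lift} it comes from $\Hr^{2m+2}(\Tot F_s^{\leq\ell+1})$, and so it vanishes by claim \ref{vanish}. We obtain compatible trivializations for all $\nu$. Since mapping spaces over $\Z_q[t]$ are the limits of those over the $B_\nu$, they give a trivialization over $\Z_q[t]$.

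\medskip
\noindent
After the third stage we invert $t$, and find that $M\simeq\bM\otimes\Z_q[t^{\pm1}]$ as $\bA_e$-coalgebras in $\cO$-algebras. By claim \ref{model}, the diagram $J\mapsto C_\ast(\BK_J(A);\Z_q)$ is therefore the sum of the weight components of the diagram $J\mapsto\Phi_{J,\hat I}\bM$. If $q\geq 7$ then $e=2$, and this identification respects the coproducts. The complexes $\Phi_{J,\hat I}\bM$ are pure, and homology is a fully faithful monoidal functor on pure complexes. So this diagram, together with its coproduct, is equivalent to its homology. This proves theorem \ref{T1}.

\medskip
\noindent
{\bf The proof of corollary \ref{C1}}

\medskip
\noindent
Since $q$ is odd, taking invariants under a reflection commutes with change of coefficients. The complex of claim \ref{cube} is split exact, also over $\Z_{(q)}$ by faithful flatness. By induction on $|J|$ it follows that $\Hr^\ast(\BK_J(A);\Bbbk)=\Hr^\ast(\BT;\Bbbk)^{\W_J}$. This identifies the $E_2$-term.

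\medskip
\noindent
Suppose first that $\Bbbk$ is a $\Z_q$-module. By theorem \ref{T1}, the diagram of cochains $C^\ast(\BK_J(A);\Bbbk)$ is equivalent to the product of its cohomology diagrams, each placed in its own degree. The spectral sequence of its homotopy limit is then the product of its rows. This gives both the collapse and the splitting.

\medskip
\noindent
For a general $\Bbbk$, tensoring the spectral sequence with $\Z_q$ gives the spectral sequence for $\Bbbk\otimes\Z_q$. As $\Z_q$ is faithfully flat over $\Z_{(q)}$, all differentials vanish. Next, a finitely generated $\Z_{(q)}$-module is determined up to isomorphism by its completion. So $C^\ast(\BK(A);\Z_{(q)})$ has the same cohomology groups as the total complex that computes the $E_2$-term. Both are equivalent to complexes of finitely generated free modules over the principal ideal domain $\Z_{(q)}$, and hence to each other. Tensoring with $\Bbbk$ gives the stated isomorphism.

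\medskip
\noindent
{\bf The proof of corollary \ref{C2}}

\medskip
\noindent
The cup product of $\BK(A)$ is obtained by applying the lax monoidal homotopy limit functor to the map of diagrams
\[ C^\ast(\BK_J(A);\Bbbk)\otimes C^\ast(\BK_J(A);\Bbbk)\longrightarrow C^\ast(\BK_J(A);\Bbbk). \]
It depends only on the class of this map in the derived category of diagrams. For $q\geq 7$, theorem \ref{T1} identifies this class with the multiplication of the diagram of cohomology rings. That multiplication induces the cup product of higher limits.

\medskip
\noindent
{\bf The proof of corollary \ref{C3}}

\medskip
\noindent
Every singleton is spherical, so ${\lim}^0\Hr^\ast(\BT;\Bbbk)^{\W_J}=\Hr^\ast(\BT;\Bbbk)^{\W}$, and restriction to the torus is the edge homomorphism. It is onto by corollary \ref{C1}. Its kernel is the first step of a finite multiplicative filtration, and is therefore nilpotent. In corollary \ref{C2} the edge homomorphism is the projection onto the summand $i=0$, which is a subring.

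\medskip
\noindent
{\bf The proof of corollary \ref{C4}}

\medskip
\noindent
Let $q$ be admissible, and filter the homotopy limit of $J\mapsto\Hr^\ast(\BT;\Z_q)^{\W_J}$ by the size of $J$. The layer belonging to $J$ is the total fibre over the cube of subsets of $J$. By claim \ref{cube} it is the summand $J$ of $\Theta^\bullet\otimes\Z_q$, placed in degree $|J|$, and the attaching maps are the signed projections. So $\Theta^\bullet\otimes\Z_q$ computes the higher limits. By corollary \ref{C1}, the two groups in the statement become isomorphic after tensoring with $\Z_q$ for every prime $q$ that has not been inverted. They are finitely generated modules, so they are isomorphic.

\begin{remark}
We have proved nothing at the primes $2$ and $3$, at the prime $5$ in the presence of $E_8$, or about the ring structure at the prime $5$. The comparison in claim \ref{model} retains $q-1$ stages of coherence, and each of the three steps from $\cO_0$ to $\cO$ uses up one of them. This is why the argument gives the additive structure for $q\geq 5$ and the products for $q\geq 7$. We do not know whether the spectral sequence always collapses at $2$ and $3$ when the Levi subgroups have no torsion there.
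\end{remark}

\end{document}
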